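\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rnk}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\numberwithin{equation}{section}

\title{On families of Jacobians with constant root number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 2$, we construct a curve of genus $g$ over $\Q(T)$ whose Jacobian has rank $0$ and Zariski-dense monodromy, and all of whose fibres over $\PP^1(\Q)$ have root number $-1$. The root number stays constant after twisting by any self-dual Artin representation. These statements are unconditional. Under the parity conjecture, every rational fibre has larger rank than the generic fibre. Thus the expectation that such behaviour forces a family to be isotrivial, which is well founded for elliptic curves, fails in every higher dimension, even when the monodromy is as large as it can be.
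\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We begin with an informal account. Definitions and exact statements will be found in \S\ref{sec:over}.

\subsection{Summary of results}
An abelian variety $A$ over $\Q$ has a {\em root number} $W(A)=\pm1$. It is defined as a product of local signs, and it is the sign in the conjectural functional equation of $L(A,s)$. The {\em parity conjecture} states that $W(A)=(-1)^{\rnk A(\Q)}$.

Can the root number be constant in a family $\A$ over $\Q(T)$? Cassels and Schinzel \cite{CS} found that it can. The elliptic curve
\begin{equation}\label{eq:cs}
7(1+t^4)\,y^2=x^3-x
\end{equation}
has root number $-1$ for all $t\in\Q$, although its generic rank is $0$. Granting the parity conjecture, this family has {\em elevated rank}: all but finitely many rational fibres have larger rank than the generic one.

The family (\ref{eq:cs}) is isotrivial, and for elliptic curves this appears to be unavoidable. Under standard conjectures on the values of polynomials, both signs occur infinitely often in every non-isotrivial family (\cite{He}, \cite{Des}). B.~Conrad, K.~Conrad and Helfgott \cite{CCH} showed, under these and the usual conjectures on ranks, that an elliptic curve over $\Q(T)$ with elevated rank must be isotrivial.

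We shall answer the corresponding question in dimension $g\geq2$. Some examples have to be excluded first: the product of (\ref{eq:cs}) with the square of any family has constant root number, for no interesting reason. We therefore ask for {\em full monodromy}, meaning that the geometric monodromy group is Zariski dense in $\Sp_{2g}$. For $g=1$ this is the same as being non-isotrivial. In general it rules out products, Weil restrictions and extra endomorphisms.

We will prove that there are families with full monodromy, generic rank $0$ and constant root number $-1$ in every dimension $g\geq2$. In genus $2$ and $3$ we may take the Jacobians of
\[
\begin{array}{ll}
d\,y^2=6x^5-15x^4+10x^3+3w^2, &\quad w=a\left(1+\dfrac{c}{t^2+b}\right)^{30},\\[3mm]
d\,y^2=5x^7+42x^5+105x^3-w^2, &\quad w=a\left(1+\dfrac{c}{t^2+b}\right)^{42},
\end{array}
\]
for suitable non-zero rational numbers $a,b,c,d$. All rational fibres of our families have, moreover, the same root number over any given number field.

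Everything we prove on root numbers, monodromy and generic ranks is unconditional. The conclusion that each fibre has a point of infinite order is not. It depends on the parity conjecture, as it does for (\ref{eq:cs}).

\subsection{The crux of the problem}
Suppose that $t\in\Q$ is congruent to a singular point of the family modulo $p^m$, and to no higher power of $p$. There are two ways in which the local sign at $p$ can make the global sign vary.

If the singular fibre has one node, the local sign is minus a quadratic residue symbol. The minus signs multiply to give, roughly, the Liouville function of a value of a polynomial. Every non-isotrivial family of elliptic curves has a fibre of this kind up to twist, since $j$ has a pole.

If the singular fibre has a cusp, the local sign is $(-1/p)$ for $m$ odd, $(-3/p)$ for $m\equiv\pm2 \bmod 6$, and $1$ for $6\mid m$. The product of the symbols $(-1/p)^m$ can be evaluated by quadratic reciprocity. What is left is a change of sign at certain primes $p\equiv2 \bmod 3$ whose squares divide the value of a polynomial.

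For $g\geq 2$ both effects can be avoided. If $f'$ is the square of a sufficiently general polynomial, the singular curves in the pencil $y^2=f(x)-t$ have cusps and no nodes, and yet the monodromy is full. We place most of the cuspidal fibres at points whose fields of definition contain $\sqrt{-3}$. A rational number cannot be congruent to such a point modulo a large prime $p\equiv 2\bmod 3$. Two singular fibres remain, and we remove them by a ramified base change. The root number is then determined at finitely many places, and a last base change keeps the parameter nearly constant at those places.

\section{Overview}\label{sec:over}

\subsection{Preliminaries}\label{subs:prel}
By a {\em family} we mean a polarised abelian variety $\A$ over $\Q(T)$. We write $g$ for its dimension and $\A_t$ for its fibre at a point $t$ of good reduction. The Galois group of $\Q(T)$ acts on
\[
V=H^1(\A_{\overline{\Q(T)}},\Q_2).
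\]
The family has {\em full monodromy} if the image of the Galois group of $\overline{\Q}(T)$ is Zariski dense in $\Sp(V)$.

Let $\xi$ be a closed point of $\PP^1_\Q$, with residue field $k_\xi$. Let $\gamma_\xi\in\Sp(V)$ be the image of a topological generator of an inertia group at $\xi$. The family has potentially good reduction at $\xi$ exactly when $\gamma_\xi$ has finite order. In that case we let $e_\xi$ be the least {\em even} positive integer with $\gamma_\xi^{e_\xi}=1$. We call $\xi$ {\em harmless} if $k_\xi$ contains a primitive $e_\xi$-th root of unity.

\subsection{Main results}
For a self-dual Artin representation $\tau$ of $\Gal(\overline\Q/\Q)$, we write $W(A,\tau)$ for the root number of $A$ twisted by $\tau$; see \S\ref{sec:not}.

\begin{main1}
Let $g\geq2$ and $\epsilon\in\{-1,1\}$. There is a hyperelliptic curve of genus $g$ over $\Q(T)$, with good reduction at every $t\in\PP^1(\Q)$, whose Jacobian $\A$ has the following properties.
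\begin{enumerate}
\item $\A$ has full monodromy.
\item $\A(\Q(T))$ is finite.
\item $W(\A_t)=\epsilon$ for every $t\in\PP^1(\Q)$.
\item For every self-dual Artin representation $\tau$, the root number $W(\A_t,\tau)$ is independent of $t\in\PP^1(\Q)$.
\end{enumerate}
\end{main1}

The constancy comes from a general criterion.

\begin{main2}
Let $\A$ be a family with potentially good reduction at every closed point of $\PP^1_\Q$. Suppose that every closed point other than $0$ and $\infty$ is harmless. Let $a\in\Q^*$ be a point of good reduction. Then there is a non-constant $\varphi\in\Q(T)$ such that, for every $t\in\PP^1(\Q)$, the family has good reduction at $\varphi(t)$ and
\[
W(\A_{\varphi(t)},\tau)=W(\A_a,\tau)
\]
for every self-dual Artin representation $\tau$.
\end{main2}

\begin{cor}\label{cor:inf}
For every $g\geq2$ there are infinitely many Jacobians of dimension $g$ over $\Q$, with geometric endomorphism ring $\Z$ and pairwise non-isogenous over $\overline\Q$, such that over each number field they all have the same root number.
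\end{cor}

The condition $g\geq 2$ in Main Theorem 1 is necessary. We show unconditionally in Appendix \ref{app:one} that (1) and (4) are incompatible for $g=1$.

\subsection{Relation to the previous literature}

\subsubsection{Algebraic aspect}
We use the theory of local constants \cite{De} as set out by Rohrlich (\cite{Ro1}, \cite{Ro2}), and Kisin's theorem on local constancy \cite{Ki}. General formulae for local root numbers of abelian varieties are due to Sabitova \cite{Sa} and Bisatt \cite{Bi}. The two cases we need are derived in \S\ref{sec:loc} for the reader's convenience.

Covers of the line whose branch cycles are $3$-cycles were studied by Mestre \cite{Me} in connection with the inverse Galois problem. The use of the action of the alternating group on $2$-torsion to control a hyperelliptic Jacobian is due to Zarhin \cite{Za}. Our monodromy calculation ends with the lemma of Kazhdan and Margulis \cite[5.11]{WeilI}.

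\subsubsection{Families}
Rohrlich \cite{Ro1} studied the sign in families of quadratic twists, and Manduchi \cite{Ma} proved that it varies in certain non-isotrivial families. Helfgott \cite{He} gave a formula for the root number in an arbitrary family of elliptic curves over $\Q(T)$. In \S\ref{sec:glob} we use his method of grouping the bad primes by singular fibre and applying reciprocity to each group. V\'arilly-Alvarado \cite{VA}, working with the isotrivial curves $y^2=x^3+F(t)$, observed that it matters whether the roots of $F$ generate fields containing $\sqrt{-3}$. See \cite{Di} for recent work on those curves.

The examples of constant root number known to us are of other kinds. Those of \cite{CS}, \cite{Ro1} and \cite{VA} are isotrivial. Rizzo \cite{Ri} gives a non-isotrivial family whose root number is constant for integral, rather than rational, values of the parameter. The non-isotrivial examples of \cite{CCH} are in positive characteristic. We know of no earlier example over $\Q(T)$ with full monodromy, in any dimension.

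\section{Notation}\label{sec:not}
Let $A$ be an abelian variety of dimension $g$ over $\Q$. For a prime $p$, let $\sigma_p(A)$ be the Frobenius-semisimple complex Weil--Deligne representation attached to $H^1(A)$, twisted by a real power of $|\cdot|_p$ so as to be symplectic. It may be computed from $\ell$-adic cohomology for any $\ell\ne p$. The archimedean representation $\sigma_\infty(A)$ depends only on $g$.

We write $W_v(A,\tau)$ for the root number of $\sigma_v(A)\otimes\tau_v$, and put
\[
W(A,\tau)=\prod_v W_v(A,\tau),\qquad W(A)=W(A,1).
\]
If $\tau$ is induced from the trivial representation of a number field $L$, then $W(A,\tau)$ is the root number of $A$ over $L$. If $A^d$ is the twist of $A$ by the character $\chi_d$ of $\Q(\sqrt d)$, then $W(A^d,\tau)=W(A,\tau\otimes\chi_d)$.

Characters of the Weil group are identified with characters of $\Q_v^*$. For any representation $\theta$ of the Weil group,
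\begin{equation}\label{eq:dual}
W(\theta\oplus\theta^*)=\det\theta(-1);
\end{equation}
see \cite[\S12]{Ro2}. Finally, $(\cdot,\cdot)_{\mathfrak p}$ is the quadratic Hilbert symbol at a place $\mathfrak p$ of a number field.

\section{Local root numbers}\label{sec:loc}
In this section and the next, $\A$ satisfies the hypotheses of Main Theorem 2.

Let $\Sigma_0$ be the set of closed points of bad reduction other than $0$ and $\infty$. Put $\Sigma=\Sigma_0\cup\{0,\infty\}$ and $U=\PP^1\setminus\Sigma$. For $\xi\in\Sigma_0$, let $\alpha_\xi\in k_\xi$ be the image of $T$.

Let $S$ be a finite set of places of $\Q$ containing $\infty$, $2$ and the primes dividing the numbers $e_\xi$, $\xi\in\Sigma$. We take $S$ so large that the closure $\overline\Sigma$ of $\Sigma$ in $\PP^1_{\Z[1/S]}$ is finite and \'etale over $\Z[1/S]$, and $\A$ extends to an abelian scheme over its complement. Any larger finite set will do equally well.

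Let $p\notin S$ and $t\in U(\Q)$. We say that $t$ {\em meets} $\xi\in\Sigma$ at $p$ if the reduction of $t$ modulo $p$ lies on the closure of $\xi$. This happens for at most one $\xi$. The {\em multiplicity} $m$ is the valuation at $t$ of a local equation for $\overline\Sigma$. For $\xi=0$ or $\infty$ it is $|v_p(t)|$. For $\xi\in\Sigma_0$, there is exactly one prime $\mathfrak p\mid p$ of $k_\xi$ at which $t-\alpha_\xi$ is not a unit; it has residue field $\F_p$, and $m=v_{\mathfrak p}(t-\alpha_\xi)$.

\begin{lem}\label{lem:inertia}
Let $p\notin S$ and $t\in U(\Q)$. If $t$ meets no point of $\Sigma$ at $p$, then $\sigma_p(\A_t)$ is unramified. If $t$ meets $\xi$ with multiplicity $m$, then the inertia group at $p$ acts on $H^1(\A_t)$ through its tame quotient, and a suitable generator acts as a conjugate of $\gamma_\xi^m$.
\end{lem}
\begin{proof}
In the first case $\A_t$ has good reduction at $p$. In the second, let $R$ be the strict henselisation of $\PP^1_{\Z[1/S]}$ at the reduction of $t$, and let $z\in R$ be an equation for $\overline\Sigma$. The divisor $z=0$ is regular and its generic point has characteristic $0$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, every connected finite \'etale cover of $\operatorname{Spec}R[1/z]$ is obtained by extracting a root of $z$ of order prime to $p$. The fundamental group is therefore $\prod_{\ell\neq p}\Z_\ell(1)$, and the inertia group at $\xi$ maps onto it. The point $t$ maps the inertia group of $\Q_p$ to this group by $m$ times the tame character, since $v_p(z(t))=m$.
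\end{proof}

For $\xi\in\Sigma_0$, the element $\gamma_\xi^{e_\xi/2}$ is symplectic and has square $1$. Its $(-1)$-eigenspace thus has even dimension, say $2r_\xi$. Choose a primitive $e_\xi$-th root of unity $\zeta_\xi\in k_\xi$, and let $u_\xi=\zeta_\xi^{r_\xi}$. For every place $v$ of $\Q$ and $t\in U(\Q_v)$, define
\begin{equation}\label{eq:h}
h_v(t)=\prod_{\xi\in\Sigma_0}\ \prod_{\mathfrak p\mid v}(u_\xi,\,t-\alpha_\xi)_{\mathfrak p},
\end{equation}
where $\mathfrak p$ runs over the places of $k_\xi$ above $v$.

Call a prime $p\notin S$ {\em exceptional for $t$} if $t$ meets a point $\xi\in\{0,\infty\}$ at $p$ with multiplicity not divisible by $e_\xi$.

\begin{prop}\label{prop:local}
Let $t\in U(\Q)$, and let $p\notin S$ be a prime that is not exceptional for $t$. Then, for every self-dual Artin representation $\tau$,
\[
W_p(\A_t,\tau)=h_p(t)^{\dim\tau}\,\det\tau_p(-1)^g .
\]
\end{prop}
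We do not assume that $\tau$ is unramified at $p$.
\begin{proof}
Write $\sigma=\sigma_p(\A_t)$. If $t$ meets no point of $\Sigma_0$, then $\sigma$ is unramified by Lemma \ref{lem:inertia}. If $t$ meets $\xi\in\Sigma_0$, then $k_\xi$ has a prime with residue field $\F_p$, and so $e_\xi\mid p-1$. In both cases inertia acts through a tame quotient of order dividing $p-1$, and hence commutes with Frobenius.

It follows that $\sigma$ is a sum of characters. Being symplectic, it has the form $\theta\oplus\theta^*$ with $\dim\theta=g$. Since $\tau\cong\tau^*$, formula (\ref{eq:dual}) applied to $\theta\otimes\tau_p$ gives
\[
W_p(\A_t,\tau)=\det\theta(-1)^{\dim\tau}\,\det\tau_p(-1)^g .
\]
It remains to check that $\det\theta(-1)=h_p(t)$.

{\em Case 1: $t$ meets no point of $\Sigma_0$.} Then $\theta$ is unramified, and $\det\theta(-1)=1$. Each $u_\xi$ is a unit. Each $t-\alpha_\xi$ is a unit at all primes above $p$, unless $t$ meets $\infty$; in that event its valuation at each of them is divisible by $e_\infty$, and so is even. As $p$ is odd, every symbol in (\ref{eq:h}) is $1$.

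{\em Case 2: $t$ meets $\xi\in\Sigma_0$ with multiplicity $m$.} Put $e=e_\xi$. The element $-1\in\Z_p^*$ corresponds to the $\frac{p-1}{2}$-th power of a generator of tame inertia. By Lemma \ref{lem:inertia} it acts as a conjugate of
\[
\bigl(\gamma_\xi^{e/2}\bigr)^{m(p-1)/e}.
\]
The eigenvalue $-1$ has the same multiplicity on $\theta$ as on $\theta^*$. Hence
\[
\det\theta(-1)=(-1)^{r_\xi m(p-1)/e}.
\]
In (\ref{eq:h}), only the prime $\mathfrak p$ with $v_{\mathfrak p}(t-\alpha_\xi)=m$ contributes. Its symbol is the $m$-th power of the quadratic character of $u_\xi$ modulo $\mathfrak p$. Since $\zeta_\xi^{(p-1)/2}=(-1)^{(p-1)/e}$, this is the same sign.
\end{proof}

We shall need the local root number at one kind of exceptional prime. It will allow us to choose the sign $\epsilon$.

\begin{lem}\label{lem:flip}
Let $A$ be an abelian variety over $\Q$, and let $p\equiv2\bmod 3$ be an odd prime. Suppose that inertia at $p$ acts on $H^1(A)$ through a group of order $3$ whose fixed space has codimension $2$. Then $W_p(A)=-1$.
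\end{lem}
\begin{proof}
We have $\sigma_p(A)=\sigma_0\oplus\sigma_1$, where $\sigma_0$ is the space of inertia invariants, $\dim\sigma_1=2$, and both summands are symplectic. By (\ref{eq:dual}), $W(\sigma_0)=1$.

On $\sigma_1$, inertia acts by its two characters of order $3$. Frobenius interchanges the two eigenlines, since $p\equiv2\bmod 3$. It has determinant $1$, and so its square is $-1$. These conditions determine $\sigma_1$ up to isomorphism. They are also satisfied by $\sigma_p(E)$ for the elliptic curve $E:y^2=x^3+p^2$. By \cite[Prop.~2]{Ro1}, $W_p(E)=(-3/p)=-1$.
\end{proof}

\section{The shape of the global root number}\label{sec:glob}

\subsection{A finite product}
For $t\in U(\Q_v)$, define the corrected local factor
\[
\omega_v(t,\tau)=W_v(\A_t,\tau)\,h_v(t)^{\dim\tau}\,\det\tau_v(-1)^g .
\]

\begin{prop}\label{prop:shape}
For every $t\in U(\Q)$ and every self-dual Artin representation $\tau$,
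\begin{equation}\label{eq:shape}
W(\A_t,\tau)=\prod_{v\in S}\omega_v(t,\tau)\cdot\prod_{p\ \text{\rm exceptional for }t}\omega_p(t,\tau).
\end{equation}
For each place $v$, every point of $U(\Q_v)$ has a neighbourhood, independent of $\tau$, on which $\omega_v(\cdot,\tau)$ is constant. If the fields $k_\xi$, $\xi\in\Sigma_0$, are totally imaginary, then $\omega_\infty(\cdot,\tau)$ is constant on all of $U(\mathbb R)$.
\end{prop}
\begin{proof}
Hilbert's reciprocity law in each field $k_\xi$ gives $\prod_vh_v(t)=1$. Artin's reciprocity law gives $\prod_v\det\tau_v(-1)=1$. Hence $W(\A_t,\tau)=\prod_v\omega_v(t,\tau)$. By Proposition \ref{prop:local}, the factors omitted from (\ref{eq:shape}) are all $1$.

The function $h_v$ is locally constant, because the non-zero squares in a local field of characteristic $0$ form an open set. For a prime $p$, Kisin's theorem \cite{Ki} states that, in a smooth proper family over $\Q_p$, the isomorphism class of the $\ell$-adic cohomology of the fibre ($\ell\neq p$) as a representation of $\Gal(\overline\Q_p/\Q_p)$ is locally constant on the $\Q_p$-points of the base. So $\sigma_p(\A_t)$ is locally constant, and with it all the numbers $W_p(\A_t,\tau)$ at once. The number $W_\infty(\A_t,\tau)$ does not depend on $t$. Lastly, Hilbert symbols at complex places are trivial.
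\end{proof}

\subsection{Proof of Main Theorem 2}\label{subs:pf2}
Enlarge $S$ so that $a$ is an $S$-unit. For each $v\in S$, let $N_v\subset U(\Q_v)$ be a neighbourhood of $a$ as in Proposition \ref{prop:shape}. Let $e$ be a common multiple of $e_0$ and $e_\infty$, and let $b$ be the product of the primes in $S$. We take
\begin{equation}\label{eq:phi}
\varphi(T)=a\left(1+\frac{c}{T^2+b}\right)^{e},\qquad c=\frac{b^k}{1+b^{2k}},
\end{equation}
with $k$ large.

Let $p\in S$ be a prime. Since $v_p(b)=1$, we have $v_p(t^2+b)\leq1$ for all $t\in\Q_p$. For real $t$ we have $t^2+b\geq1$. As $k\to\infty$, the number $c$ tends to $0$ at every place of $S$. Hence $\varphi$ tends to $a$ uniformly on $\PP^1(\Q_v)$ for each $v\in S$. Fix $k$ such that $\varphi(\PP^1(\Q_v))\subset N_v$ for all $v\in S$.

Now let $t\in\PP^1(\Q)$. Then $\varphi(t)\in U(\Q)$, and $\omega_v(\varphi(t),\tau)=\omega_v(a,\tau)$ for $v\in S$. For $p\notin S$, the valuation $v_p(\varphi(t))$ is divisible by $e$. So no prime is exceptional for $\varphi(t)$, and none is exceptional for $a$. The theorem follows from (\ref{eq:shape}). \qed

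\section{Pencils with cuspidal fibres}\label{sec:pencil}

\subsection{The pencil}
Fix $g\geq2$ and put $n=2g+1$.

\begin{lem}\label{lem:f}
There is a polynomial $f\in\Q[x]$ of degree $n$, with $f(0)=0$, such that
\begin{enumerate}
\item $f'$ is a constant times $R^2$, where $R\in\Q[x]$ has degree $g$ and $R(0)=0$;
\item the values of $f$ at the $g$ roots of $R$ are distinct;
\item if $g$ is odd, each non-zero critical value generates $\Q(\sqrt{-3})$; if $g$ is even, one non-zero critical value $c_1$ is rational, and each of the others generates $\Q(\sqrt{-3})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f=\int_0^xR^2$, where
\[
R=x\prod_{j=1}^{(g-1)/2}\bigl((x-a_j)^2+3b_j^2\bigr)\quad\text{or}\quad
R=x(x-a_0)\prod_{j=1}^{(g-2)/2}\bigl((x-a_j)^2+3b_j^2\bigr),
\]
according to the parity of $g$. As the $a_j$ and $b_j$ range over $\Q$, these polynomials $R$ are Zariski dense among the monic polynomials of degree $g$ vanishing at $0$.

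Condition (2) is Zariski open. It holds for $x^g-1$, since
\[
\int_0^\rho(x^g-1)^2\,dx=\frac{2g^2}{(g+1)(2g+1)}\,\rho\qquad\text{when }\rho^g=1,
\]
and therefore it holds for the translate $(x+1)^g-1$, which vanishes at $0$. So we may choose rational $a_j,b_j$ satisfying (2). Each non-rational root of $R$ lies in $\Q(\sqrt{-3})$. By (2), the corresponding critical value differs from its conjugate. This gives (3).
\end{proof}

For $g=2$ we may take $f=6x^5-15x^4+10x^3$, with critical values $0,1$. For $g=3$ we may take $f=5x^7+42x^5+105x^3$, with critical values $0,\pm72\sqrt{-3}$.

Let $C_t$ be the smooth projective curve of genus $g$ given by $y^2=f(x)-t$, where $t\in\C$ is not a critical value. Let $\Gamma\subset\Sp(H^1(C_t,\Z))$ be the monodromy group. It is generated by the local monodromies at the $g$ critical values. Put $\zeta=e^{\pi i/3}$.

\begin{lem}\label{lem:locmon}
The local monodromy at a critical value is semisimple, with eigenvalues $\zeta,\zeta^{-1},1,\dots,1$. The local monodromy at $\infty$ has order dividing $2n$.
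\end{lem}
\begin{proof}
Over a critical value $c$ the curve has exactly one singular point. In suitable analytic coordinates near it, the family is $y^2=z^3-(t-c)$. The Milnor fibre is a torus with a disc removed. Its homology is a non-degenerate plane, on which the monodromy has eigenvalues $\zeta^{\pm1}$. The monodromy is trivial on the orthogonal complement.

At infinity, substitute $t=s^{-2n}$, $x=Xs^{-2}$, $y=Ys^{-n}$. The resulting family has at $s=0$ the smooth fibre $Y^2=f_nX^n-1$ of genus $g$, where $f_n$ is the leading coefficient of $f$.
\end{proof}

\subsection{The monodromy group}
There are no unipotent local monodromies here, so we must find a transvection in some other way.

\begin{lem}\label{lem:irr}
The group $\Gamma$ acts irreducibly on $H^1(C_t,\C)$.
\end{lem}
\begin{proof}
The permutation group induced on the roots of $f(x)-t$ is transitive and generated by $3$-cycles. It is therefore the alternating group $A_n$. As $n$ is odd, $H^1(C_t,\F_2)$ is the module of vectors in $\F_2^n$ with sum zero. By Burnside's theorem and Nakayama's lemma, it is enough to show that this module is irreducible over $\overline\F_2$.

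A non-zero submodule contains a vector $v$, and $v$ is not constant because $n$ is odd. For a suitable $3$-cycle $\pi$, the vector $v+\pi v$ is non-zero and supported on three coordinates. After relabelling, it is $(x,y,z,0,\dots,0)$ with $z=x+y\neq0$. Adding its image under $(1\,2)(4\,5)$, we obtain $(z,z,0,\dots,0)$. The images of this vector under $A_n$ span the module.
\end{proof}

\begin{prop}\label{prop:mono}
The group $\Gamma$ is Zariski dense in $\Sp_{2g}$.
\end{prop}
\begin{proof}
Put $H=H^1(C_t,\C)$. Let $G$ be the identity component of the Zariski closure of $\Gamma$, and let $\mathfrak g$ be its Lie algebra. By a {\em generator} we mean a local monodromy at a critical value.

{\em Step 1: $\Gamma$ does not permute the summands of any non-trivial direct sum decomposition of $H$.} Suppose that a generator has an orbit of length $k\geq2$ on the summands. Its eigenvalues on the sum of that orbit then form a set stable under multiplication by $k$-th roots of unity. This is impossible, since $1$, $\zeta$ and $\zeta^{-1}$ have positive real part. So every summand is stable under $\Gamma$, contrary to Lemma \ref{lem:irr}.

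{\em Step 2: $G$ acts irreducibly.} By Clifford's theorem and Step 1, $H$ is isotypic under $G$. Thus $H=H_1\otimes H_2$, where $G$ acts irreducibly on $H_1$ and trivially on $H_2$, and each element of $\Gamma$ has the form $A\otimes B$.

If $\dim H_1=1$, then $G$ consists of scalars, and so is trivial. Then $\Gamma$ is a finite group of real matrices. It preserves a non-zero symmetric form as well as a symplectic one, which Schur's lemma forbids.

Suppose that $H_1$ and $H_2$ both have dimension at least $2$. The eigenvalues of a generator $A\otimes B$ are the products $a_ib_j$ of the eigenvalues of $A$ and $B$. Say $a_1b_1=\zeta$. All other products lie in $\{1,\zeta^{-1}\}$. For $i,j\geq2$, the identity
\[
\zeta\cdot a_ib_j=(a_1b_j)(a_ib_1)
\]
forces $a_ib_j=\zeta^{-1}$. Since this eigenvalue is simple, $\dim H_1=\dim H_2=2$. Then $G=\SL(H_1)$, and the symplectic form on $H$ is the product of an alternating form on $H_1$ and a non-degenerate symmetric form on $H_2$. If $L,L'$ are the isotropic lines of the latter, then $\Gamma$ permutes $H_1\otimes L$ and $H_1\otimes L'$. This contradicts Step 1. Hence $\dim H_2=1$.

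{\em Step 3: $\mathfrak g$ contains an element of rank one.} Identify $\mathfrak{sp}(H)$ with $\Sym^2H$, letting $xy$ act by $v\mapsto\langle x,v\rangle y+\langle y,v\rangle x$. Let $\gamma$ be a generator. Write $H=\C e_+\oplus\C e_-\oplus H_0$, where $\gamma e_\pm=\zeta^{\pm1}e_\pm$ and $\gamma$ fixes $H_0$. On $\Sym^2H$, the element $\gamma$ has five distinct eigenvalues:
\[
\zeta^{\pm2}\ \text{on}\ \C e_\pm^2,\qquad \zeta^{\pm1}\ \text{on}\ e_\pm H_0,\qquad 1\ \text{on}\ \C e_+e_-\oplus\Sym^2H_0 .
\]
As $\gamma$ normalises $\mathfrak g$, the space $\mathfrak g$ is the sum of its intersections with these eigenspaces. Write $\mathfrak g\cap e_-H_0=e_-Y$, with $Y\subset H_0$.

Suppose that $e_-^2\notin\mathfrak g$. Since $[e_-y,e_-y']=\pm\langle y,y'\rangle e_-^2$, the space $Y$ is isotropic. We claim that $\C e_+\oplus Y$ is stable under $\mathfrak g$. The elements $e_+^2$ and $e_+h$, $h\in H_0$, map it into $\C e_+$. An element $e_-y$, $y\in Y$, maps $e_+$ into $Y$ and kills $Y$. An element of $\mathfrak g$ commuting with $\gamma$ preserves $\C e_+$, $\C e_-$ and $H_0$; it normalises $e_-Y$, and so preserves $Y$. This proves the claim, which contradicts Step 2. Hence $e_-^2\in\mathfrak g$.

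{\em Step 4: conclusion.} Let $O$ be the orbit of $e_-$ under $G$. It is an irreducible variety, and it spans $H$ by Step 2. Let $\mathfrak h\subset\mathfrak g$ be the Lie algebra generated by the elements $x^2$, $x\in O$. If $H'$ is stable under $\mathfrak h$, then each $x\in O$ lies in $H'$ or is orthogonal to it. Since $O$ is irreducible, the same alternative holds for all $x$, and so $H'=H$ or $H'=0$. By \cite[Lemme 5.11]{WeilI}, an irreducible Lie subalgebra of $\mathfrak{sp}(H)$ generated by elements of the form $x^2$ is all of $\mathfrak{sp}(H)$.
\end{proof}

\section{Families with constant root number}

\subsection{A family satisfying the criterion}
Let $f$ be as in Lemma \ref{lem:f}. Put $\kappa=1$ if $g$ is odd and $\kappa=-3c_1$ if $g$ is even. Let $\J$ be the Jacobian of
\begin{equation}\label{eq:J}
y^2=f(x)-\kappa T^2 .
\end{equation}

A bad point $\xi\ne 0,\infty$ of $\J$ satisfies $\kappa\alpha_\xi^2=c$ for a non-zero critical value $c$. Either $c$ generates $\Q(\sqrt{-3})$, or $c=c_1$ and $\alpha_\xi^2=-1/3$. In both cases $k_\xi$ contains $\sqrt{-3}$. In particular, the curve (\ref{eq:J}) has good reduction at every point of $\Q^*$.

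By Lemma \ref{lem:locmon}, $e_\xi=6$ at these points, so they are harmless. At $0$, the local monodromy has order $3$, and its fixed space has codimension $2$. At $\infty$, it has order dividing $n$. Thus $\J$ satisfies the hypotheses of Main Theorem 2, and we may take $e=6n$ in (\ref{eq:phi}).

\begin{lem}\label{lem:both}
The function $a\mapsto W(\J_a)$ takes both values on $\Q^*$.
\end{lem}
\begin{proof}
Let $S$ be as in \S\ref{sec:loc}; note that $3\in S$. By Dirichlet's theorem, there is a prime $p\notin S$ such that $-p$ is as close to $1$ as we wish at every finite place of $S$. In particular, $p\equiv2\bmod 3$. The fields $k_\xi$, $\xi\in\Sigma_0$, are totally imaginary. Hence, by Proposition \ref{prop:shape}, we may assume that $\omega_v(-p,1)=\omega_v(1,1)$ for all $v\in S$.

No prime is exceptional for $1$. The only prime exceptional for $-p$ is $p$, at which $-p$ meets $0$ with multiplicity $1$. All entries of the symbols in $h_p(-p)$ are units, and so $h_p(-p)=1$. By Lemmas \ref{lem:inertia} and \ref{lem:flip}, $W_p(\J_{-p})=-1$. Now (\ref{eq:shape}) gives $W(\J_{-p})=-W(\J_1)$.
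\end{proof}

\subsection{Proof of Main Theorem 1}
By Lemma \ref{lem:both}, there is an $a\in\Q^*$ with $W(\J_a)=\epsilon$. Let $\varphi$ be the function (\ref{eq:phi}) constructed for $\J$ and $a$, and let $\mathscr B$ be the pull-back of $\J$ along $\varphi$. Recall that $\varphi(\PP^1(\Q))\subset\Q^*$.

The geometric monodromy group of $\mathscr B$ has finite index in $\Gamma$. Since $\Sp_{2g}$ is connected, Proposition \ref{prop:mono} shows that $\mathscr B$ has full monodromy. In particular, it has no constant part over $\overline\Q(T)$. By the Lang--N\'eron theorem \cite{LN}, the group $\mathscr B(\overline\Q(T))$ is finitely generated. The space $\mathscr B^d(\Q(T))\otimes\Q$ is the $\chi_d$-eigenspace of $\mathscr B(\overline\Q(T))\otimes\Q$. Hence $\mathscr B^d(\Q(T))$ is finite for all but finitely many square-free $d$.

Let $N$ be the product of the primes of bad reduction of $\J_a$. Choose a prime $d\equiv1\bmod 8N$ such that $\mathscr B^d(\Q(T))$ is finite. The character $\chi_d$ is trivial at $\infty$ and at every prime dividing $N$. At every other prime, $\J_a$ has good reduction and the local component of $\chi_d$ takes the value $1$ at $-1$. By (\ref{eq:dual}), twisting by $\chi_d$ changes none of the local root numbers of $\J_a$. So $W(\J_a,\chi_d)=\epsilon$.

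Let $\A=\mathscr B^d$. This is the Jacobian of
\[
d\,y^2=f(x)-\kappa a^2\left(1+\frac{c}{T^2+b}\right)^{12n},
\]
a curve with good reduction at every point of $\PP^1(\Q)$. Properties (1) and (2) hold by construction. For $t\in\PP^1(\Q)$ and $\tau$ self-dual, Main Theorem 2 gives
\[
W(\A_t,\tau)=W(\J_{\varphi(t)},\tau\otimes\chi_d)=W(\J_a,\tau\otimes\chi_d).
\]
This proves (4). Taking $\tau=1$, we obtain (3). \qed

\subsection{Proof of Corollary \ref{cor:inf}}
Let $\A$ be as in Main Theorem 1. By (4), its rational fibres have the same root number over each number field.

By Hilbert's irreducibility theorem for $\ell$-adic representations \cite[\S10.6]{Se}, there are infinitely many $t\in\Q$ for which the $2$-adic Galois image of $\A_t$ equals that of $\A$. Every open subgroup of this image acts absolutely irreducibly. Hence these fibres have geometric endomorphism ring $\Z$, and each has only one principal polarisation. The moduli map of $\A$ is not constant, so they fall into infinitely many isomorphism classes over $\overline\Q$.

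If two such fibres are isogenous over $\overline\Q$, then the group of geometric homomorphisms between them is $\Z$. One is therefore isogenous over $\Q$ to a quadratic twist of the other. By Faltings's theorem \cite{Fa}, an isogeny class over $\Q$ contains only finitely many isomorphism classes. So the fibres fall into infinitely many geometric isogeny classes. \qed

\appendix
\section{Families of elliptic curves}\label{app:one}
That the root number itself varies in every non-isotrivial family of elliptic curves over $\Q$ is known only conditionally. Once twists are allowed, variation is easy to prove.

\begin{prop}
Let $\mathscr E$ be an elliptic curve over $\Q(T)$ with non-constant $j$-invariant. As $t$ ranges over the rational points of good reduction, infinitely many distinct functions $\chi\mapsto W(\mathscr E_t,\chi)$ occur, where $\chi$ runs over the characters of order at most $2$.
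\end{prop}
\begin{proof}
Suppose that two elliptic curves $E,E'$ over $\Q$ give the same function. Put $r_v(\chi_v)=W_v(E,\chi)/W_v(E',\chi)$. The function $r_v$ is identically $1$ outside a finite set of places, and $\prod_vr_v(\chi_v)=1$ for all $\chi$. The local components of $\chi$ at finitely many places can be prescribed at will. Hence each $r_v$ is constant.

Let $p$ be a prime at which $E'$ has good reduction, so that $W_p(E',\chi)=\chi_p(-1)$. Suppose that $v_p(j(E))<0$, and let $\eta$ be the character of $\Q_p^*$, of order at most $2$, whose twist gives $E$ split multiplicative reduction. By \cite[\S19]{Ro2}, $W_p(E,\chi)$ is $-1$ for $\chi_p=\eta$ and $(\chi_p\eta)(-1)$ otherwise. Then $r_p$ takes both values, a contradiction. So every prime in the denominator of $j(E)$ is a prime of bad reduction of $E'$.

If only finitely many functions occurred, only finitely many primes could thus divide the denominators of the numbers $j(\mathscr E_t)$. But $j$ has a pole. This pole is defined over $\Q_p$ for infinitely many $p$, and for each such $p$ we may take $t\in\Q$ close to it.
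\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} Bisatt, M., Explicit root numbers of abelian varieties, {\em Trans. Amer. Math. Soc.} {\bf 372} (2019), 7889--7920.
\bibitem{CS} Cassels, J. W. S., and A. Schinzel, Selmer's conjecture and families of elliptic curves, {\em Bull. London Math. Soc.} {\bf 14} (1982), 345--348.
\bibitem{CCH} Conrad, B., K. Conrad and H. Helfgott, Root numbers and ranks in positive characteristic, {\em Adv. Math.} {\bf 198} (2005), 684--731.
\bibitem{De} Deligne, P., Les constantes des \'equations fonctionnelles des fonctions $L$, in {\em Modular functions of one variable II}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{WeilI} Deligne, P., La conjecture de Weil I, {\em Publ. Math. IH\'ES} {\bf 43} (1974), 273--307.
\bibitem{Des} Desjardins, J., On the variation of the root number of the fibers of families of elliptic curves, {\em J. London Math. Soc.} {\bf 99} (2019), 295--331.
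\bibitem{Di} Diao, Y., Average root numbers in two isotrivial families of elliptic curves, arXiv:2608.10702.
\bibitem{Fa} Faltings, G., Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, {\em Invent. Math.} {\bf 73} (1983), 349--366.
\bibitem{SGA1} Grothendieck, A., {\em Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
\bibitem{He} Helfgott, H. A., On the behaviour of root numbers in families of elliptic curves, arXiv:math/0408141.
\bibitem{Ki} Kisin, M., Local constancy in $p$-adic families of Galois representations, {\em Math. Z.} {\bf 230} (1999), 569--593.
\bibitem{LN} Lang, S., and A. N\'eron, Rational points of abelian varieties over function fields, {\em Amer. J. Math.} {\bf 81} (1959), 95--118.
\bibitem{Ma} Manduchi, E., Root numbers of fibers of elliptic surfaces, {\em Compositio Math.} {\bf 99} (1995), 33--58.
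\bibitem{Me} Mestre, J.-F., Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\widetilde A_n$, {\em J. Algebra} {\bf 131} (1990), 483--495.
\bibitem{Ri} Rizzo, O. G., Average root numbers for a nonconstant family of elliptic curves, {\em Compositio Math.} {\bf 136} (2003), 1--23.
\bibitem{Ro1} Rohrlich, D. E., Variation of the root number in families of elliptic curves, {\em Compositio Math.} {\bf 87} (1993), 119--151.
\bibitem{Ro2} Rohrlich, D. E., Elliptic curves and the Weil--Deligne group, in {\em Elliptic curves and related topics}, CRM Proc. Lecture Notes 4, AMS, 1994, 125--157.
\bibitem{Sa} Sabitova, M., Root numbers of abelian varieties, {\em Trans. Amer. Math. Soc.} {\bf 359} (2007), 4259--4284.
\bibitem{Se} Serre, J.-P., {\em Lectures on the Mordell--Weil theorem}, Vieweg, 1989.
\bibitem{VA} V\'arilly-Alvarado, A., Density of rational points on isotrivial rational elliptic surfaces, {\em Algebra Number Theory} {\bf 5} (2011), 659--690.
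\bibitem{Za} Zarhin, Yu. G., Hyperelliptic Jacobians without complex multiplication, {\em Math. Res. Lett.} {\bf 7} (2000), 123--132.
\end{thebibliography}
\end{document}
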